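\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremC}{Theorem~C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fM}{\mathbb M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\title{Cones, towers and the blob complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

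\begin{abstract}
We give a short, elementary proof of the theorem of Batanin and Markl
that levelization is a quasi-isomorphism from the blob complex to the
bar resolution of the operad of fields. An inverse is obtained by
picking one blob on each level, and a homotopy by appending the
outermost blobs as a new level. The blob complex is therefore a
deformation retract of the bar resolution, over any commutative ring.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\fM$ be a manifold carrying a system of fields $\cC$ with local
relations $\cU$. Morrison and Walker~\cite{MW} built from these data
the \emph{blob complex} $\cB_*(\fM,\cC)$, whose zeroth homology is the
skein module of $\fM$. It is spanned in degree $k$ by fields cut along
$k$ balls, the \emph{blobs}, any two of which are disjoint or nested.
Batanin and Markl~\cite{BM} organized the same data into an operad
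$\cF$ and a module $\cM$. The bar resolution of $\cM$ is indexed by
\emph{towers}, that is, increasing sequences of configurations of
disjoint blobs. Their Theorem~C, the result announced in their
abstract, says that the levelization map
\[
\ell_*:\cB_{*+1}(\fM,\cC)\longrightarrow B_*(\cF,\cM)(\fM;b)
\]
to the normalized bar resolution is a quasi-isomorphism of augmented
complexes.

The proof in~\cite{BM} introduces an auxiliary colored operad, matches
the two complexes with its differential and simplicial bar
constructions, and appeals to a theorem of
Fresse~\cite[Theorem~4.1.8]{Fr}. Fresse's connectivity hypothesis
fails for this operad, and on this point \cite{BM} refers to folklore
and to Heuts and Moerdijk~\cite{HM}. Theirs is the shortest earlier
comparison of the two bar constructions that we know. They prove that
the complex of layerings of a tree is contractible by covering it with
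cones and examining the intersections, and then apply the cofinality
theorem for homotopy colimits. Their trees have no vertices of arity
$0$ or $1$, and their comparison runs in the direction opposite to
levelization.

Our starting point is that the complex of layerings is itself a cone.
Among the configurations contained in a nested set $S$ of blobs there
is a greatest one, formed by the outermost blobs of $S$. Appending it
to a tower is a contraction which introduces no blob outside $S$, so
fields have only to be glued, never cut. This single operator produces
both the levelization and the required homotopy.

\medskip\noindent{\bf Disclaimer.}
The theorem is due to Batanin and Markl, and the technique is
classical: we imitate the proof by acyclic carriers that subdivision
preserves simplicial homology~\cite[\S\S13 and~17]{Mu}. Acyclic models
are applied to blobs already in~\cite{MW}. For constant coefficients,
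trees were compared with chains of partitions by Robinson~\cite{Ro},
and nested sets with chains in a semilattice by Feichtner and
M\"uller~\cite{FM}, whose map $S\mapsto\bigvee S$ corresponds to our
$S\mapsto\max S$. Treating decorations as a functor on trees is also
standard, see Livernet~\cite{Li}. The general theory of unary operadic
categories in~\cite{BM}, including Theorem~A there, is neither used
nor reproved.

\medskip\noindent{\bf Novelties.}
The homological part of our proof consists of Lemma~\ref{cone} and
three inductions of a few lines each. It needs no colored operad,
covering argument, spectral sequence or homotopy colimit, and it
quotes no theorem. It also gives more than a quasi-isomorphism, namely
an explicit left inverse and an explicit homotopy. Example~\ref{fail}
shows that connectivity cannot be dropped from Fresse's theorem in
general, so some property of blobs does have to be used.

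Part~1 contains the argument, in the setting of an arbitrary simplicial
complex with partially ordered vertices. Part~2 recalls the two
complexes built from fields and deduces Theorem~C on
page~\pageref{main}.

\medskip\noindent{\bf Requirements and conventions.}
Only the notion of a chain homotopy is assumed. Modules are taken over
a commutative unital ring $R$ and need not be flat. They may be graded,
in which case tensor factors are reordered with the Koszul sign. As
in~\cite{BM}, both complexes are formed from blobs that are disjoint
or strictly nested; \cite{MW} also lets boundaries touch. References
to~\cite{BM} follow the version of December 2022.

\part{Simplices and towers}

\section{Two chain complexes}

In this section we introduce integral models of the blob complex and
of the bar resolution. Fix a poset $P$ and a family $K$ of finite
subsets of $P$ which contains $\emptyset$ and is closed under taking
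subsets. For $A,B\subset P$ write $A\le B$ if each element of $A$ is
less than or equal to some element of $B$. Let $\max S$ denote the
antichain of maximal elements of $S\in K$. Since $S$ is finite,
\begin{equation}\label{top}
A\le \max S\quad\text{for every } A\subset S .
\end{equation}

\begin{definition}
Let $X$ be the augmented complex of oriented chains of $K$, graded by
the number of vertices. Thus $X_k$ is the abelian group generated by
the alternating symbols $p_1\wedge\dots\wedge p_k$ whose
\emph{support} $\{p_1,\dots,p_k\}$ belongs to $K$.

A \emph{tower} is a sequence $[A_1|\cdots|A_k]$ of nonempty antichains
$A_1\le\dots\le A_k$ whose \emph{support} $A_1\cup\dots\cup A_k$
belongs to $K$. It is \emph{degenerate} if $A_i=A_{i+1}$ for some $i$.
Let $Y_k$ be the free abelian group on towers of length $k$, modulo
the degenerate ones.

In both complexes $\partial=\sum_{i=1}^k(-1)^{i-1}d_i$, where $d_i$
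deletes the $i$th entry. The empty sequence spans $X_0=Y_0=\ZZ$.
\end{definition}

The nondegenerate towers form a basis of $Y$. A basis of $X$ is
obtained by ordering each $S\in K$ in some way. We write $X(S)$ and
$Y(S)$ for the subcomplexes spanned by the basis elements with support
contained in $S$. A homomorphism whose source and target are among
$X,Y$ is \emph{local} if it sends each basis element $z$ to a
combination of basis elements with supports contained in $\supp z$.
The differentials are local, as are sums and composites of local maps.

\begin{lemma}\label{cone}
For nonempty $S\in K$, the formula
\[
\kappa_S[A_1|\cdots|A_k]:=(-1)^k[A_1|\cdots|A_k|\max S]
\]
defines a map $\kappa_S:Y_k(S)\to Y_{k+1}(S)$, $k\geq0$, such that
$\partial\kappa_S z=z$ for every cycle $z\in Y(S)$.
\end{lemma}

\begin{proof}
By~\eqref{top}, the extended sequence is a tower with support in $S$.
It is degenerate if the original tower $y$ is. In $\partial\kappa_Sy$,
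deleting the last entry contributes $y$, and the other deletions
contribute $-\kappa_S\partial y$. Hence
$\partial\kappa_S=\id-\kappa_S\partial$.
\end{proof}

\section{Levelization and its inverse}

We now show that $X$ is a deformation retract of $Y$ by local maps.
The \emph{levelization} $\ell:X\to Y$ is the identity in degree $0$.
On a basis element $x$ with support $S\neq\emptyset$ it is given
recursively by
\begin{equation}\label{ell}
\ell(x):=\kappa_S\,\ell(\partial x).
\end{equation}

\begin{lemma}\label{level}
The map $\ell$ is a local chain map, and
\begin{equation}\label{sum}
\ell(p_1\wedge\dots\wedge p_k)=\sum_\sigma\sgn(\sigma)\,
[A^\sigma_1|\cdots|A^\sigma_k],\qquad
A^\sigma_j:=\max\{p_{\sigma(1)},\dots,p_{\sigma(j)}\},
\end{equation}
where $\sigma$ runs over the permutations that list the distinct
vertices $p_1,\dots,p_k$ so that smaller ones precede larger ones.
\end{lemma}

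\begin{proof}
By induction on the degree, $\ell(\partial x)$ is a cycle in $Y(S)$.
So $\ell(x)\in Y(S)$ is defined, and $\partial\ell(x)=\ell(\partial x)$
by Lemma~\ref{cone}.

In~\eqref{ell}, the term omitting $p_i$ has the sign $(-1)^{k-i}$ of
moving $p_i$ to the last place. Unwinding the recursion therefore
gives~\eqref{sum} with the sum taken over all permutations. The
permutations excluded in the statement are those for which some
$p_{\sigma(j)}$ lies below an earlier vertex. For them
$A^\sigma_j=A^\sigma_{j-1}$, so their terms vanish.
\end{proof}

Choose, arbitrarily, an element $\pi(A)$ of each nonempty antichain
$A\in K$, and put
\[
\rho:Y\longrightarrow X,\qquad
\rho[A_1|\cdots|A_k]:=\pi(A_1)\wedge\dots\wedge\pi(A_k).
\]
This formula vanishes on degenerate towers and commutes with deleting
entries. So $\rho$ is a local chain map, equal to the identity in
degree~$0$.

\begin{proposition}\label{retract}
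One has $\rho\ell=\id$. There is a local map $h:Y_*\to Y_{*+1}$,
vanishing on $Y_0$, such that
\begin{equation}\label{htpy}
\partial h+h\partial=\id-\ell\rho .
\end{equation}
\end{proposition}

\begin{proof}
Both identities hold in degree $0$ with $h=0$. Let $k\ge1$, and assume
that $h$ is constructed and both identities hold in degrees below $k$.

Let $x\in X_k$ be a basis element with support $S$. By locality,
$\rho\ell x$ lies in $X_k(S)=\ZZ x$, say $\rho\ell x=mx$. Then
$m\,\partial x=\rho\ell\,\partial x=\partial x$. Since $\partial x$ is
a nonzero element of a free abelian group, $m=1$.

Let $y\in Y_k$ be a basis element with support $S$. By locality,
$z:=y-\ell\rho y-h\partial y$ lies in $Y(S)$. It is a cycle, because
\[
\partial z=(\id-\ell\rho-\partial h)\partial y=h\partial\partial y=0 .
\]
Put $hy:=\kappa_Sz\in Y(S)$. Lemma~\ref{cone} gives $\partial hy=z$,
which is~\eqref{htpy}.
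\end{proof}

\begin{example}
Let $\{p,q\}\in K$. If $p<q$, then $\ell(p\wedge q)=[p|q]$. If $p$ and
$q$ are incomparable, write $pq$ for the antichain they form. Then
$\ell(p\wedge q)=[p|pq]-[q|pq]$ is an edge divided at its midpoint.
For $\pi(pq)=q$, the map $\rho$ collapses the half $h[pq]=[q|pq]$.
\end{example}

\section{Coefficients}

Locality allows us to attach arbitrary coefficients to the above
identities.

\begin{definition}
A \emph{coefficient system} $V$ consists of $R$-modules $V(S)$,
$S\in K$, and linear maps $V(S)\to V(T)$, $v\mapsto v_T$, for
$T\subset S$, such that $v_S=v$ and $(v_T)_U=v_U$.
\end{definition}

For $Z=X$ or $Y$ put $Z^V:=\bigoplus_z \ZZ z\ot V(\supp z)$, the sum
over the basis of $Z$. A local map $g$, say $g(z)=\sum_w n_{zw}w$,
induces the map
\[
g^V(z\ot v):=\sum_w n_{zw}\,w\ot v_{\supp w}.
\]
The assignment $g\mapsto g^V$ is additive and preserves identities. It
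preserves composites since $(v_T)_U=v_U$. In particular $X^V$ and
$Y^V$ are chain complexes with the differentials $\partial^V$.
Applying the assignment to Proposition~\ref{retract} gives

\begin{corollary}\label{coef}
For every coefficient system $V$, the chain maps $\ell^V:X^V\to Y^V$
and $\rho^V:Y^V\to X^V$ satisfy
\[
\rho^V\ell^V=\id,\qquad
\partial^Vh^V+h^V\partial^V=\id-\ell^V\rho^V .
\]
In degree $0$ both are the identity of $V(\emptyset)$, and $h^V=0$.
\end{corollary}

\part{Blobs}

\section{Fields and their complexes}

This section recalls the definitions that enter the theorem,
following \cite[Sections~2--3]{MW} and \cite[Sections~7--9]{BM}. Fix a
connected manifold $\fM$ and a field $b$ on $\partial\fM$.

A system of fields assigns an $R$-module $\cC(N;c)$ to each
codimension-zero submanifold $N$ with a field $c$ on $\partial N$. It
takes disjoint unions to tensor products, and fields that agree on
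common boundary components can be glued, linearly and associatively.
By a \emph{blob} we mean a closed codimension-zero ball, tamely
embedded in the interior of $\fM$, \emph{together with} a field on its
boundary. If $\fM$ is a ball, $(\fM,b)$ also counts as a blob.
Boundary conditions are thus carried by the blobs, and we drop them
from the notation.

Write $E<D$ if the blob $E$ lies in the interior of the blob $D$. The
\emph{local relations} are submodules $\cU(D)\subset\cC(D)$ that form
an ideal: for $E<D$, an element of $\cU(E)$ glued to a field on
$D\setminus\mathring E$ belongs to $\cU(D)$.

Let $P$ be the poset of blobs. Let $K$ consist of the \emph{nested
sets}, the finite sets of blobs any two of which are comparable or
disjoint. The nonempty antichains in $K$ are the
\emph{configurations}, the nonempty finite sets of disjoint blobs. For
a set $A$ of disjoint blobs, all $\le D$, put
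\[
F(D;A):=
\begin{cases}
\cU(D)&\text{if } A=\emptyset,\\
R&\text{if } A=\{D\},\\
\cC(D\setminus\mathring A)&\text{otherwise,}
\end{cases}
\]
where $\mathring A$ is the union of the interiors. For any set $A$ of
disjoint blobs put $\cM(A):=\cC(\fM\setminus\mathring A)$. This means
$\cC(\fM;b)$ if $A=\emptyset$, and $R$ if $A=\{\fM\}$.

\medskip\noindent{\bf The blob complex.}
For $S\in K$ let
\begin{equation}\label{V}
V(S):=\Big(\bigotimes_{D\in S}F(D;\max S_{<D})\Big)\ot\cM(\max S),
\end{equation}
where $S_{<D}:=\{E\in S\mid E<D\}$. This is the module of fields cut
along $S$, with local relations in the innermost blobs.

\emph{Erasing} $D\in S$ means gluing the two factors adjacent to
$\partial D$. If another blob $D'$ becomes innermost, then $D$ was the
only blob inside it and carried a local relation. The glued field
then lies in $\cU(D')$ by the ideal property. So erasing is a map
$V(S)\to V(S\setminus\{D\})$. Erasures commute because gluing is
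associative, hence $V$ is a coefficient system.

The blob complex has one summand $V(S)$ for each nested set, ordered
up to the sign of a permutation, and its differential is the
alternating sum of erasures. In our notation, its definition reads
\begin{equation}\label{blob}
\cB_*(\fM,\cC)=X^V_* .
\end{equation}

\medskip\noindent{\bf The bar resolution.}
The operad of fields has the components
\[
\cF(A,B):=\bigotimes_{D\in B}F(D;A_{\le D}),\qquad
A_{\le D}:=\{E\in A\mid E\le D\},
\]
for configurations $A\le B$, where $A$ may also be empty. Gluing gives
the compositions $\cF(A,B)\ot\cF(B,C)\to\cF(A,C)$ and the actions
$\cF(A,B)\ot\cM(B)\to\cM(A)$, with the units $1\in R=\cF(A,A)$. A blob
of $B$ that contains no blob of $A$ thus carries a local relation, as
in the explicit formula for the bar resolution
in~\cite[Section~9]{BM}.

The un-normalized bar resolution $\beta_*(\cF,\cM)(\fM;b)$ is, in
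degree $k-1$, the sum
\begin{equation}\label{bar}
\bigoplus_{A_1\le\dots\le A_k}
\cF(A_0,A_1)\ot\cF(A_1,A_2)\ot\dots\ot\cF(A_{k-1},A_k)\ot\cM(A_k)
\end{equation}
over sequences of configurations, with $A_0:=\emptyset$. Its
differential is $\sum_{i=1}^k(-1)^{i-1}d_i$, where $d_i$ deletes $A_i$
and composes the two factors in which $A_i$ occurs. For $k=1$ this is
the augmentation to $\cC(\fM;b)$, which we regard as the term with
$k=0$. The degeneracies repeat an entry and insert a unit. The
quotient by their images is the \emph{normalized bar resolution}
$B_*(\cF,\cM)(\fM;b)$.

\section{The comparison theorem}

It remains to observe that a summand of~\eqref{bar} depends only on
the set of blobs occurring in it.

\begin{lemma}\label{ident}
Omitting the unit factors $F(D;\{D\})=R$ identifies the augmented
complex $B_{*-1}(\cF,\cM)(\fM;b)$ with $Y^V_*$.
\end{lemma}

\begin{proof}
Let $A_1\le\dots\le A_k$ be configurations with union $S$. For
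$i\le j$, a blob of $A_i$ is $\le$ one blob of $A_j$ and disjoint from
the others. So $S$ is nested, $\max S=A_k$, and~\eqref{bar} is indexed
precisely by the towers. Moreover,
\begin{equation}\label{levels}
E\in A_j,\quad D\in A_i,\quad E<D\quad\Longrightarrow\quad j<i,
\end{equation}
since otherwise $E<D\le D'$ for some $D'$ in the antichain $A_j$.

Fix $D\in S$ and let $A_i$ be the first entry containing it. Suppose
that $D\in A_j$ with $j>i$. Then $D\le D'$ for some $D'\in A_{j-1}$,
and $D=D'$ by~\eqref{levels}. So the entries containing $D$ are
consecutive, and $D$ contributes the factor $R$ at all of them but the
first.

At the first one it contributes $F(D;(A_{i-1})_{\le D})$. Let
$E\in S_{<D}$. By~\eqref{levels}, $E\le E'$ for some $E'\in A_{i-1}$.
The blob $E'$ meets $D$. It differs from $D$ by the choice of $i$, and
$D<E'$ is excluded by~\eqref{levels}. Hence $E'<D$. Thus
$(A_{i-1})_{\le D}$ is an antichain in $S_{<D}$ that dominates all of
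$S_{<D}$, so it equals $\max S_{<D}$. The summand of our tower is
therefore the module $V(S)$ of~\eqref{V}.

The face $d_i$ glues along the blobs of $A_i$. For a blob that also
belongs to a neighboring entry, this is composition with a unit. The
remaining blobs are exactly those that leave the support, and they are
erased. So $d_i$ acts by $v\mapsto v_T$, where $T$ is the new support.
Finally, the images of the degeneracies are the summands of the
degenerate towers.
\end{proof}

An element of $V(S)$ is a decorated forest whose vertices are the
blobs of $S$. The levelization $\ell_*$ of~\cite{Fr,BM} sends it to
the sum of all ways of placing the vertices on levels, one on each
level and inner ones first. Each term has the sign of the
corresponding reordering, and units fill the vacant places. The edges
leaving the first $j$ levels belong to the maximal blobs among the
first $j$. This is formula~\eqref{sum}, so $\ell_*=\ell^V$.

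\begin{theoremC}[Batanin and Markl]\label{main}
The levelization is a quasi-isomorphism of augmented chain complexes
\[
\xymatrix@C=4em{
\cB_{*+1}(\fM,\cC)\ar[r]\ar[d]_{\ell_*}&\cC(\fM;b)\ar@{=}[d]\\
B_*(\cF,\cM)(\fM;b)\ar[r]&\cC(\fM;b).
}
\]
In fact, it is a chain homotopy equivalence with a strict left
inverse, whether or not the term $\cC(\fM;b)$ is included.
\end{theoremC}

\begin{proof}
By~\eqref{blob} and Lemma~\ref{ident}, the map of augmented complexes
is $\ell^V:X^V\to Y^V$, and Corollary~\ref{coef} applies. Since $h^V$
vanishes on $V(\emptyset)=\cC(\fM;b)$, the identities of that
corollary persist when this term is removed.
\end{proof}

\begin{remark}
The vanishing of degenerate towers was used in Part~1 only to shorten
the sum~\eqref{sum}. If one keeps them and sums over all permutations,
the same proof exhibits the blob complex as a deformation retract of
the un-normalized resolution~\eqref{bar}.
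\end{remark}

\begin{remark}
Theorem~B of~\cite{BM} can also be read off. The homology of the
augmented bar resolution at $\cC(\fM;b)$ is the cokernel of
$\cB_1\to\cB_0$, which is the skein module by definition. The
completed resolution of that theorem is~\eqref{bar} with $A_0$
arbitrary and empty entries allowed. As a module in the variable
$A_0$, each term with $k\geq1$ has the form
$\bigoplus_{A_1}\cF(A_0,A_1)\ot W(A_1)$, so it is free. Inserting
$A_0$ as a new first entry, decorated by the unit, is the classical
contraction of the augmented complex.
\end{remark}

Our proof uses that a nested set is a \emph{set}: its blobs are
distinct, so the forest has no symmetries. For operads with constants
this can fail, and the conclusion fails with it.

\begin{example}\label{fail}
Let $R=\mathbb F_2$. Let $Q$ be the operad spanned by the unit and one
constant $u$, augmented over the trivial operad $I$ by $u\mapsto0$.
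Let $L$ be the right $Q$-module equal to $R$ in arity $2$ and to zero
otherwise. In arity $0$, the differential bar construction $B(L,Q,I)$
is spanned by a single tree with two constants, so its homology is $R$
in degree $2$.

The simplicial bar construction is, in arity $0$ and degree $n$, the
space of quadratic forms in $u_1,\dots,u_n$, where $u_i$ is the
constant placed on level $i$. The only nondegenerate monomials are
$u_1^2$ in degree $1$ and $u_1u_2$ in degree $2$. The outer faces of
$u_1u_2$ vanish and its inner face is $u_1^2$. So the normalized
complex is acyclic, and the two bar constructions are not
quasi-isomorphic.
\end{example}

\section*{Summary}

The complexes and maps of this paper fit into the diagram
\[
\xymatrix@C=2.5em{
\cB_*(\fM,\cC)\ar@{=}[r]
&X^V_*\ar@<.6ex>[r]^{\ell^V}
&Y^V_*\ar@<.6ex>[l]^{\rho^V}\ar[r]^-{\cong}
&B_{*-1}(\cF,\cM)(\fM;b).
}
\]
The map $\rho$ picks one blob on each level. The cone $\kappa_S$
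appends the outermost blobs of $S$. On basis elements with support
$S$ it gives the levelization $\ell=\kappa_S\ell\partial$ and the
homotopy $h=\kappa_S(\id-\ell\rho-h\partial)$. None of $\ell$, $\rho$,
$h$ enlarges supports, so all three act on fields by gluing.

\begin{thebibliography}{9}

\bibitem{BM}
M.~Batanin and M.~Markl.
Operads, operadic categories and the blob complex.
\emph{Appl. Categ. Structures}, 32, article~6, 2024.
Preprint \texttt{arXiv:2212.14598}, December 2022.

\bibitem{FM}
E.M.~Feichtner and I.~M\"uller.
On the topology of nested set complexes.
\emph{Proc. Amer. Math. Soc.}, 133:999--1006, 2005.

\bibitem{Fr}
B.~Fresse.
Koszul duality of operads and homology of partition posets.
\emph{Contemp. Math.}, 346:115--215, 2004.

\bibitem{HM}
G.~Heuts and I.~Moerdijk.
Partition complexes and trees.
Preprint \texttt{arXiv:2112.08043}, December 2021.

\bibitem{Li}
M.~Livernet.
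Koszul duality of the category of trees and bar construction for operads.
Preprint \texttt{arXiv:1102.3622}, February 2011.

\bibitem{MW}
S.~Morrison and K.~Walker.
Blob homology.
\emph{Geom. Topol.}, 16:1481--1607, 2012.

\bibitem{Mu}
J.R.~Munkres.
\emph{Elements of algebraic topology.}
Addison-Wesley, 1984.

\bibitem{Ro}
A.~Robinson.
Partition complexes, duality and integral tree representations.
\emph{Algebr. Geom. Topol.}, 4:943--960, 2004.

\end{thebibliography}
\end{document}
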